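\documentclass[graybox]{svmult}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{LIMITS ON THE ATTENUATION OF GRAVITATIONAL WAVES BY CHARGED PARTICLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Limits on the Attenuation of Gravitational Waves}
\institute{}
\maketitle

\abstract{
We derive upper limits on the energy that charged particles can take from gravitational waves (GWs), with collisions of arbitrary strength. For an inhomogeneous, magnetized cloud the limit is set by its pressure and fields, and is reached by short pulses. For the isotropic plasma of the radiation era, no collision history damps inflationary GWs, on a spectral average, by more than free streaming does, up to an explicit error below $0.018$ in amplitude.
}

\section{Introduction}

A GW from inflation has to cross the hot plasma of the early universe, and a wave from a later source may cross clouds of ionized gas. Wickramasinghe, Rhodes and Revalski \cite{wrr} argued that an inhomogeneous cloud of charges absorbs energy from such a wave even without a magnetic field, and suggested that the strains expected on Earth might need revision. They did not determine how large the loss can be. We do so here, first for one cloud and then for the primordial plasma.

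Individual mechanisms are well understood. They include viscosity \cite{hawking}, inverse bremsstrahlung \cite{fw}, cyclotron resonance \cite{servin}, and conversion into electromagnetic (EM) waves in static fields \cite{gert,delogi}. The closest general limits are
\begin{equation}
|\mathrm{Im}\,\omega|\lesssim \frac{8\pi GP}{\omega}
\qquad\hbox{and}\qquad
\int_0^\infty \sigma(\omega)\,\frac{d\omega}{\omega^2}\le 2\pi^2GMR^2 ,
\label{old}
\end{equation}
where $c=1$. The first, due to Baym, Patil and Pethick \cite{bpp}, is for a uniform, field-free gas of pressure $P$ in the collision time approximation. The second, due to Mohsenvand \cite{moh}, is for the cross section $\sigma$ of any test body of mass $M$ and radius $R$. It involves the rest mass and allows $\sigma$ to grow with frequency. Our first limit, Eq (\ref{cloud}), includes gradients, static fields, the induced EM field and collisions together. It contains no rest energy and stays finite for arbitrarily short pulses.

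For inflationary waves the first rate in Eq (\ref{old}) gives no limit. Its integral over the radiation era is $\int d\eta/k\eta^2$, for wavenumber $k$ and conformal time $\eta$, and this diverges at early times. Weinberg \cite{weinberg} found that collisionless particles carrying a fraction $f$ of the energy multiply the amplitude by a constant $A_W(f)$. Its values are $0.803$ for $f=0.405$ and $0.593$ for $f=1$ \cite{dr,bs}. Particular collision histories have been studied numerically \cite{lw}. Our second limit, Eq (\ref{main}), covers all collision histories at once, to all orders in $f$.

\section{Absorption of GWs by Charged Particles}

Consider a static cloud with fields $\vec E_0=-\nabla\phi$ and $\vec B_0$, in Heaviside--Lorentz units. As in \cite{wrr}, it may contain any distribution of motionless charges, and its own gravity is neglected. We also allow steady currents, and any number of mobile species with charge $q$, energy $\mathcal E$, velocity $\vec v$ and distribution $F(\mathcal E+q\phi+V)$. Here $F'<0$ and $V(\vec x)$ is a confining potential. The motionless charges, the steady currents and $V$ are held fixed in transverse traceless coordinates, and absorption by their supports is not counted.

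A pulse $h(t-z)$, with $\dot h=0$ outside an interval of length $\tau$, has to first order the metric
$$
ds^2=-dt^2+e^{h}dx^2+e^{-h}dy^2+dz^2 .
$$
We write the perturbed distribution as $F-F'\chi$, with $\mathcal E$ evaluated in this metric, and define
$$
\langle\chi_1,\chi_2\rangle=\sum\int d^3p\,(-F')\,\chi_1^*\chi_2,\qquad
\beta=\frac{\partial\mathcal E}{\partial h}=-\frac{p_x^2-p_y^2}{2\mathcal E},\qquad
\mathsf e=\mathrm{diag}(1,-1,0).
$$
The sum runs over species. Along an orbit, $\mathcal E+q\phi+V$ changes at the rate $\dot h\beta+q\vec v\cdot\delta\vec E$. The metric enters Maxwell's equations through $\vec D=e^{-h\mathsf e}\vec E$ and $\vec B=e^{-h\mathsf e}\vec H$. The linearized equations are therefore
\begin{equation}
\begin{aligned}
(\partial_t+\mathcal L+C)\chi&=q\vec v\cdot\delta\vec E+\dot h\beta,\\
\partial_t\delta\vec E-\nabla\times\delta\vec H&=-\langle q\vec v,\chi\rangle+\dot h\,\mathsf e\vec E_0,\\
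\partial_t\delta\vec H+\nabla\times\delta\vec E&=\dot h\,\mathsf e\vec B_0 .
\end{aligned}
\label{lin}
\end{equation}
Here $\mathcal L$ is the derivative along unperturbed orbits, which preserve $F'$ and phase space volume. The collision operator $C$ is local in space. We assume that $F$ is an equilibrium of the collisions and that they obey the H theorem,
\begin{equation}
\mathrm{Re}\,\langle\chi,C\chi\rangle\ge0 .
\label{H}
\end{equation}
Multiplying Eq (\ref{lin}) by $\chi$, $\delta\vec E$ and $\delta\vec H$ then gives
\begin{equation}
\partial_tw+\nabla\cdot\vec S\le\dot h\,\Pi,\qquad
\Pi=\langle\beta,\chi\rangle+\delta\vec E\cdot\mathsf e\vec E_0+\delta\vec H\cdot\mathsf e\vec B_0,
\label{energy}
\end{equation}
with
$$
2w=\langle\chi,\chi\rangle+|\delta\vec E|^2+|\delta\vec H|^2,\qquad
\vec S=\tfrac12\langle\chi,\vec v\chi\rangle+\delta\vec E\times\delta\vec H .
$$

The wave supplies the power $-\frac12\dot h\,(T^x{}_x-T^y{}_y)$ per unit volume. This equals $\dot h\Pi$ plus static multiples of $\dot h$ and $h\dot h$. The extra terms are absent if $\vec E_0=\vec B_0=0$. Otherwise we take $h$ to return to zero, so that they integrate to zero. The absorbed energy and the cross section for the pulse are thus
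$$
\Delta E=\int\dot h\,\Pi\,d^4x,\qquad
\sigma=\frac{16\pi G\,\Delta E}{\|\dot h\|^2},\qquad
\|\dot h\|^2=\int\dot h^2dt .
$$
We assume that there is no incoming disturbance, and enough decay at infinity for the integrals below to converge.
\\

\noindent{\it An Inhomogeneous Cloud}
\\

We first bound $\Pi$ by the energy fluxes $w\pm S_z$ through null planes. Put $p_-=\mathcal E-p_z$ and use $(p_x,p_y,p_-)$ as variables. Then $d^3p/\mathcal E=dp_xdp_ydp_-/p_-$ and $\partial F/\partial p_x=F'p_x/p_-$. An azimuthal average and an integration by parts in $p_x$ give
\begin{equation}
\Big\langle\beta,\frac{\beta}{1-v_z}\Big\rangle
=\sum\int\frac{d^3p}{\mathcal E}\,(-F')\frac{p_x^2p_y^2}{p_-}
=\sum\int\frac{d^3p}{\mathcal E}\,p_y^2F=P ,
\label{P}
\end{equation}
where $P(\vec x)$ is the pressure of the mobile particles, whatever their masses.

For the fields, let
$$
\vec X_\pm=\delta\vec E_\perp\mp\hat z\times\delta\vec H,\qquad
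\vec Q_\pm=\tfrac12(\vec E_{0\perp}\pm\hat z\times\vec B_0).
$$
Since $\hat z\times\mathsf e\vec B_0=-\mathsf e(\hat z\times\vec B_0)$, we have
$$
\Pi=\langle\beta,\chi\rangle+\vec X_-\cdot\mathsf e\vec Q_-+\vec X_+\cdot\mathsf e\vec Q_+,\qquad
2(w\pm S_z)\ge\langle\chi,(1\pm v_z)\chi\rangle+|\vec X_\pm|^2 .
$$
The Cauchy--Schwarz inequality and Eq (\ref{P}) now yield
\begin{equation}
|\Pi|\le\sqrt{P+|\vec Q_-|^2}\,\sqrt{2(w-S_z)}+|\vec Q_+|\sqrt{2(w+S_z)} .
\label{Pi}
\end{equation}

Let $W(u,v)$ be the integral of $|\dot h\Pi|$ over the wedge $t-z<u$, $t+z<v$. The fluxes through its two faces are $\int(w-S_z)d^3x$ and $\int(w+S_z)d^3x$. They are nonnegative, so by Eq (\ref{energy}) each is at most $W(u,v)$. Define
\begin{equation}
\begin{aligned}
I(u)&=\Big[\int(P+|\vec Q_-|^2)\,d^3x\Big]^{1/2}\int_{-\infty}^u|\dot h(u')|\,du',\\
J(v)&=\int_{-\infty}^v dv'\Big[\int\dot h(v'-2z)^2\,|\vec Q_+|^2\,d^3x\Big]^{1/2}.
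\end{aligned}
\label{IJ}
\end{equation}
We integrate the first term of Eq (\ref{Pi}) over planes of constant $t-z$ and the second over planes of constant $t+z$. Cauchy--Schwarz on each plane gives
\begin{equation}
W(u,v)\le\int_{-\infty}^u\sqrt{2W(u',v)}\,dI(u')+\int_{-\infty}^v\sqrt{2W(u,v')}\,dJ(v').
\label{W}
\end{equation}
Take $Z=I+J+\sqrt{IJ}+Z_0$ with a constant $Z_0>0$. Because $I+J\ge2\sqrt{IJ}$,
$$
\int Z\,dI+\int Z\,dJ=\frac{I^2+J^2}{2}+2IJ+\frac23(I+J)\sqrt{IJ}+Z_0(I+J)\le\frac{Z^2}{2}.
$$
If $\varrho=\sup\sqrt{2W}/Z$, Eq (\ref{W}) thus implies $\varrho^2\le\varrho$, so $\varrho\le1$. Letting $Z_0\to0$, we obtain our first limit,
\begin{equation}
\boxed{\;\Delta E\le\tfrac12\big(I+J+\sqrt{IJ}\,\big)^2\;}
\qquad I=I(\infty),\quad J=J(\infty).
\label{cloud}
\end{equation}

Suppose the static fields lie within a range $L$ of $z$. The integrals over $u'$ and $v'$ in Eq (\ref{IJ}) then have lengths $\tau$ and $\tau+2L$. Cauchy--Schwarz gives $(I+J)^2\le2(\tau+L)\,\mathcal U\|\dot h\|^2$, with $\mathcal U$ as below. Using $\sqrt{IJ}\le(I+J)/2$, we find
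\begin{equation}
\sigma\le36\pi G\,(\tau+L)\,\mathcal U,\qquad
\mathcal U=\int\Big[P+\tfrac12\big(E_{0\perp}^2+B_{0\perp}^2\big)\Big]d^3x .
\label{simple}
\end{equation}
\\

\noindent{\it Clouds of Two Simple Forms}
\\

Neither $I$ nor $J$ can be given a smaller coefficient in Eq (\ref{cloud}). Take first a collisionless neutral pair plasma without static fields, so that $J=0$. Let $h$ rise monotonically to $h_*$ in a time $\tau\to0$. Both signs of charge acquire the same $\chi$, and no current flows. Integrating Eq (\ref{lin}) across the front gives $\chi=h_*\beta/(1-v_z)$. By Eq (\ref{P}), the flux just behind the front is $\Delta E=\frac12h_*^2\int P\,d^3x=I^2/2$.

Take next the cloud of \cite{wrr}, made of motionless charges alone, with $\phi$ smooth and compactly supported. Eq (\ref{lin}) reduces to Maxwell's equations with the current $-\dot h\,\mathsf e\vec E_0$. The standard radiation formula gives, as in \cite{delogi},
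$$
\sigma(\omega)=\frac{G\omega^2}{\pi}\int d\Omega_n\,\big|\hat n\times\mathsf e\tilde{\vec E}_0(\omega\hat n-\omega\hat z)\big|^2
\;\longrightarrow\;4\pi G\int dx\,dy\,\Big|\int\vec E_{0\perp}dz\Big|^2
$$
as $\omega\to\infty$, where the tilde is the spatial Fourier transform. For a pulse of fixed shape with $\tau\to0$ we have $I/\|\dot h\|\to0$, and Eq (\ref{cloud}) becomes
$$
\sigma\le4\pi G\Big[\int dz\Big(\int dx\,dy\,|\vec E_{0\perp}|^2\Big)^{1/2}\Big]^2 .
$$
The two expressions coincide when $\phi=\phi_1(x,y)\phi_2(z)$ with $\phi_2\ge0$.
\\

\noindent{\it The Primordial Plasma}
\\

In the early universe the gravity of the plasma and its reaction on the wave must be kept. We take a flat radiation era, with scale factor $a\propto\eta$ and $8\pi G\rho a^2=3/\eta^2$, and a mode $h_{ij}=h(\eta)\mathsf e_{ij}e^{ikz}$. A fraction $0<f\le1$ of the energy is carried by massless, spin-averaged species with homogeneous isotropic distributions $F(p)$ of comoving momentum. The rest is a perfect fluid.

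The collision operator $C(\eta)$ may mix species and momenta and depend on time in any way. We require only that it be real, local and rotation invariant, satisfy Eq (\ref{H}), and define a continuous evolution for $\eta>0$. The perturbation $\chi$ then varies as $\cos2\varphi$ with the azimuth of the momentum. It carries no charge or current, so no EM field is induced.

The Einstein equation is $h''+2h'/\eta+k^2h=-16\pi Ga^{-2}\langle\beta,\chi\rangle$, and an angular average gives $\|\beta\|^2=\frac4{15}f\rho a^4$. With $b=\beta/\|\beta\|$, $\psi=\chi/\|\beta\|$ and $\mu=p_z/p$, we have
\begin{equation}
\psi'+(ik\mu+C)\psi=h'b,\qquad
(\eta^2h')'+k^2\eta^2h=-\kappa\langle b,\psi\rangle,\qquad \kappa=\frac{8f}{5}.
\label{cosmo}
\end{equation}
An inflationary mode has $h\to1$, $h'=O(\eta)$ and $\psi\to0$ as $\eta\to0$. Put $U=\eta h$ and
$$
A(k,\eta)=e^{ik\eta}(U'-ikU),\qquad T=|A|^2 .
$$
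Without anisotropic stress, $U=\sin(k\eta)/k$ and $A=1$. For real $k$, $U$ is real, as we shall see, so $T=U'^2+k^2U^2$ is the energy of the mode relative to its undamped value. We average it around a wavenumber $s>0$ by
\begin{equation}
\ln\overline T(s,\eta)=\frac2\pi\int_0^\infty\frac{s\,dk}{k^2+s^2}\,\ln T(k,\eta).
\label{mean}
\end{equation}
Half of this weight lies between $0.41s$ and $2.41s$.
\\

\noindent{\it Collisions of Arbitrary Form}
\\

The first part of Eq (\ref{cosmo}) gives $\langle b,\psi\rangle=\int_0^\eta K(\eta,\eta')h'(\eta')d\eta'$, where $K$ is the matrix element in $b$ of the propagator of $ik\mu+C$. We expand in the normalized real harmonics $Y_l\propto P_l^2(\mu)\cos2\varphi$, $l\ge2$, for which
$$
\mu Y_l=a_{l+1}Y_{l+1}+a_lY_{l-1},\qquad a_l=\sqrt{\frac{l^2-4}{4l^2-1}}\ge0 .
$$
By isotropy, the propagator of $C$ alone preserves $l$. By Eq (\ref{H}), it acts at each $l$ as a real contraction on functions of species and $p$.

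Now expand $K$ in powers of $-ik\mu$. The term of order $n$ is an integral over $n$ ordered times of a sum over walks of $n$ steps from $l=2$ back to $l=2$. Hence $n$ is even. Each walk contributes a nonnegative product of the $a_l$, times a matrix element of a product of contractions. That matrix element lies in $[-1,1]$, and equals $1$ when $C=0$. Thus $K$ is entire in $k$, is real when $k^2$ is real, and satisfies
\begin{equation}
|K(\eta,\eta')|\le K_0\big(|k|(\eta-\eta')\big),\qquad
K_0(x)=\sum_{j\ge0}\frac{m_jx^{2j}}{(2j)!},
\label{dom}
\end{equation}
where
$$
m_j=\frac{15}{16}\int_{-1}^1(1-\mu^2)^2\mu^{2j}d\mu,\qquad m_0=1,\qquad\sum_jm_j=\frac54 .
$$
For free streaming at imaginary $k$ we have $K=K_0$. This comparison is in the spirit of Kato's diamagnetic inequality \cite{kato}.

The wave equation now takes the form
\begin{equation}
\eta^2h'=-\int_0^\eta dy\Big[k^2y^2h(y)+\kappa\int_0^yK(y,y')h'(y')\,dy'\Big],\qquad h=1+\int_0^\eta h'dy .
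\label{int}
\end{equation}
Its iteration is dominated term by term by that of the equation with $k^2\to-|k|^2$ and $K\to-K_0$. With $x=|k|\eta$, the latter is solved by $\bar h(x)=\sum_n\bar c_nx^{2n}/(2n+1)!$, where $\bar c_0=1$ and
\begin{equation}
\bar c_n-\bar c_{n-1}=\frac{\kappa}{2n}\sum_{j=1}^n\frac{m_{n-j}\,\bar c_j}{2j+1}.
\label{rec}
\end{equation}
Let $t_n=(2n)^{-1}\sum_{j=1}^nm_{n-j}/(2j+1)$. Then $t_1=1/6$ and
$$
\theta=\sum_nt_n=\sum_{i\ge0}m_i\sum_{j\ge1}\frac1{(2j+1)(2j+2i)}
\le(1-\ln2)+\tfrac14\big(\ln2-\tfrac12\big)<0.356 .
$$
The $\bar c_n$ increase, so $\bar c_n\le\bar c_{n-1}/(1-\kappa t_n)$. For $\kappa\le8/5$,
$$
\prod_n(1-\kappa t_n)\ge\big(1-\tfrac{\kappa}{6}\big)\big(1-\kappa(\theta-\tfrac16)\big)>0.51,
$$
and hence $\bar c_n<2$. The iteration of Eq (\ref{int}) therefore converges to a solution that is entire in $k$ and real for real $k^2$. It is unique, since near $\eta=0$ the iteration contracts the norm $\sup|h'|/\eta$ by a factor tending to $\kappa/6$.

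For $k=is$, the terms without $\kappa$ sum to $h_0=\sinh x/x$ in both iterations. With primes denoting $d/dx$, this gives $|h'-h_0'|\le\bar h'-h_0'<h_0'$. Therefore
\begin{equation}
0<h'\le\bar h',\qquad
(K_0*h')(x)\equiv\int_0^xK_0(x-y)h'(y)\,dy\le\frac{x^2\cosh x}{6-\kappa}.
\label{pos}
\end{equation}
For the last inequality, note that the coefficient of $x^{2n}/(2n)!$ in $K_0*\bar h'$ is the sum in Eq (\ref{rec}). It equals $2/(6-\kappa)$ for $n=1$ and is below $5/6$ for all $n$.
\\

\noindent{\it GWs of Imaginary Wavenumber}
\\

Causality connects $k=is$ with real wavenumbers. It was used for cosmological phase shifts in \cite{bash,baumann}, and logarithmic averages of this kind are familiar from limits on EM absorbers \cite{rozanov}.

The functions $y_\pm=U'\mp ikU$ obey $y_\pm'=\mp iky_\pm-\kappa\langle b,\psi\rangle/\eta$. For $|k|\eta\ge1$ we also have $|h'|\le(|y_+|+|y_-|)/\eta$. By Eqs (\ref{H}) and (\ref{cosmo}), $N=|y_+|+|y_-|+\|\psi\|$ then satisfies
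$$
N'\le\big(|\mathrm{Im}\,k|+4/\eta\big)N .
$$
For $|k|\eta\le1$ the majorant $\bar h$ bounds $N$ by a constant. Hence $|A|\le\mathrm{const}\,(1+|k|\eta)^4$ when $\mathrm{Im}\,k\ge0$.

The logarithm of the modulus of a bounded analytic function in the upper half plane is at most the Poisson integral of its boundary values \cite{garnett}. We apply this to $A/(k+i)^4$. Since $\ln|k+i|$ equals its own Poisson integral and $T$ is even in $k$,
\begin{equation}
\overline T(s,\eta)\ge A(is,\eta)^2 .
\label{jensen}
\end{equation}

For free streaming, $A$ depends only on $x=k\eta$. At real $k$ the kernel is $15j_2(x)/x^2=O(x^{-3})$, so the equations above give $|dA/dx|\le\mathrm{const}\,x^{-2}\sup_{[0,x]}|A|$ for $x\ge1$. Thus $A$ is bounded on the real axis and has a limit, whose modulus is Weinberg's $A_W$. By the Phragm\'en--Lindel\"of principle $A$ is bounded in the upper half plane, and by Lindel\"of's theorem it has the same limit along the imaginary axis.

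That limit is $\lim c_n$, where the $c_n$ solve Eq (\ref{rec}) with $\kappa\to-\kappa$. By induction the $c_n$ decrease and stay above $1-\kappa\theta c_1>0$. Consequently
\begin{equation}
A_W=\lim c_n\ge1-\frac{\kappa\theta}{1+\kappa/6}>0.55 .
\label{AW}
\end{equation}
\\

\noindent{\it Comparison with Free Streaming}
\\

Fix $s$ and the final time $\eta$, set $k=is$, and measure time by $x$ in units of $1/s$. We set $K=0$ after the final time. This preserves Eqs (\ref{dom}) and (\ref{pos}), and makes $xh\sim\frac12A(is,\eta)e^x$ at large $x$. The wave equation becomes
\begin{equation}
(x^2h')'-x^2h+\kappa K_0*h'=\kappa R,\qquad
R(x)=\int_0^x\big[K_0(x-y)-K(x,y)\big]h'(y)\,dy .
\label{Req}
\end{equation}
All dependence on collisions is in $R$, and Eqs (\ref{dom}) and (\ref{pos}) give
\begin{equation}
0\le R(x)\le\frac{2x^2\cosh x}{6-\kappa}.
\label{R}
\end{equation}

Let $\zeta(\lambda)$ and $\hat R(\lambda)$ be the Laplace transforms of $h-1$ and $R$, for $\lambda>1$. Eq (\ref{Req}) transforms into
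\begin{equation}
\big((\lambda^2-1)\zeta'\big)'+\kappa m(\lambda)\zeta=\frac2{\lambda^3}+\kappa\hat R,\qquad
m(\lambda)=\sum_j\frac{m_j}{\lambda^{2j}}\le1+\frac1{4\lambda^2}.
\label{lap}
\end{equation}
Let $\gamma$ be the solution of the homogeneous equation that is regular at $\lambda=1$, defined by the Volterra equation
$$
\gamma(\lambda)=1-\kappa\int_1^\lambda\frac{d\lambda'}{\lambda'^2-1}\int_1^{\lambda'}m\gamma\,d\lambda'' .
$$
As in the Sonine--P\'olya argument, consider $(\lambda^2-1)\gamma'^2+\kappa m\gamma^2$. It equals $2f$ at $\lambda=1$, and its derivative is $-2\lambda\gamma'^2+\kappa m'\gamma^2$ with $m'<0$. Hence $\gamma$ is bounded, $\gamma'=O(1/\lambda)$ and $\int_1^\infty\lambda\gamma'^2d\lambda\le f$. By Cauchy--Schwarz,
\begin{equation}
\gamma(\lambda)\ge1-\sqrt{f\ln\lambda}.
\label{gamma}
\end{equation}

We multiply Eq (\ref{lap}) by $\gamma$ and integrate over $\lambda>1$. The left side leaves the boundary term $(\lambda^2-1)(\gamma\zeta'-\gamma'\zeta)$. This vanishes at infinity, where $\zeta=O(\lambda^{-3})$ and $\zeta'=O(\lambda^{-4})$. As $\lambda\to1$, $\zeta$ grows only logarithmically and $(\lambda^2-1)\zeta'\to-A(is,\eta)$. For permanent free streaming $R=0$, and the same calculation gives $A_W=2\int_1^\infty\gamma\lambda^{-3}d\lambda$. We arrive at the exact identity
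\begin{equation}
A(is,\eta)=A_W+\kappa\int_0^\infty g(x)R(x)\,dx,\qquad
g(x)=\int_1^\infty\gamma(\lambda)e^{-\lambda x}d\lambda .
\label{identity}
\end{equation}
The integrals converge absolutely, because $g=O(e^{-x}/x)$ and $R=O(e^x/x)$. Since $R\ge0$, collisions can lower $A(is,\eta)$ only where $g$ is negative.

If $f\le5/32$, that is $\kappa\le1/4$, this never happens. Indeed, $\gamma_0=\lambda^{-1/2}$ satisfies
$$
\big[(\lambda^2-1)(\gamma_0\gamma'-\gamma\gamma_0')\big]'
=\Big(\frac14+\frac3{4\lambda^2}-\kappa m\Big)\gamma\gamma_0 ,
$$
and the factor in parentheses on the right is positive. So $\gamma/\gamma_0$ increases as long as $\gamma>0$. It follows that $\gamma\ge\gamma_0$ everywhere and $g>0$.

For larger $f$ we use Eq (\ref{gamma}) and the concavity of the square root, which give
$$
g(x)\ge\frac{e^{-x}}{x}\Big(1-\sqrt{f\Lambda(x)}\Big),\qquad
\Lambda(x)=xe^x\int_1^\infty e^{-\lambda x}\ln\lambda\,d\lambda=e^xE_1(x).
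$$
Here $E_1$ is the exponential integral. The function $\Lambda$ decreases from $\infty$ to $0$, with $\Lambda'=\Lambda-1/x>-1/x$. Let $x_f$ be the root of $f\Lambda(x_f)=1$. Then $g\ge0$ for $x\ge x_f$. For $x<x_f$,
$$
\sqrt{f\Lambda}-1\le\frac{f\Lambda-1}{2}\le\frac f2\ln\frac{x_f}{x}.
$$
Together with Eq (\ref{R}), this gives
$$
\kappa\int_0^\infty gR\,dx\ge-\frac{\kappa f}{6-\kappa}\int_0^{x_f}x\ln\frac{x_f}{x}\,dx=-\frac{f^2x_f^2}{15-4f}.
$$
The last fraction increases with $f$. From $\Lambda(0.44)<0.994$ it is below $0.018$ for all $f\le1$. From $\Lambda(0.06)<2.438$ it is below $5\times10^{-5}$ for $f\le0.41$.

Combining this with Eqs (\ref{jensen}), (\ref{AW}) and (\ref{identity}), we obtain our second limit. \emph{For every admissible collision operator, every $s>0$ and every time $\eta$,}
\begin{equation}
\boxed{\;\overline T(s,\eta)\ge\big[A_W(f)-\varepsilon(f)\big]^2\;}\qquad
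\varepsilon(f)=
\begin{cases}
0,&f\le5/32,\\[2pt]
f^2x_f^2/(15-4f),&f>5/32 .
\end{cases}
\label{main}
\end{equation}
For free streaming, $T$ is an analytic function of $k\eta$ with the nonzero limit $A_W^2$. Its logarithm has at most finitely many singularities, all integrable, so $\overline T\to A_W^2$ as $\eta\to\infty$. Eq (\ref{main}) is therefore the best possible limit for $f\le5/32$, and is within $\varepsilon$ of it in amplitude otherwise.

\section{Results and Discussion}

Eq (\ref{cloud}) gives the effect proposed in \cite{wrr} a definite maximum, and a cloud of the kind considered there reaches it for short pulses. Restoring $c$ in Eq (\ref{simple}), the absorbed energy divided by the energy incident on an area $L^2$ is at most
$$
\frac{\sigma}{L^2}\le36\pi\,\frac{G\,\mathcal U}{c^4L}\Big(1+\frac{c\tau}{L}\Big).
$$
This does not depend on the strain, so a cloud does not become more opaque when the incident wave is stronger. To weaken a short pulse appreciably, its thermal and field energy alone would have to have a gravitational radius that is a sizable fraction of $L$. The factor $\tau$ leaves room for resonances such as that of \cite{servin}. For a long wave train in a uniform field-free gas, the estimate of \cite{bpp} remains the smaller one.

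Eq (\ref{main}) supplies the limit for primordial waves that was left open in \cite{bpp}. Collisional damping is strongest when the collision rate matches the wave frequency, and one might expect a suitably timed collision history to erase an inflationary signal. We see that it cannot do so over a broad band. Eq (\ref{AW}) alone shows that the mean amplitude $\overline T^{1/2}$ always exceeds $0.53$. With the published values of $A_W$ \cite{dr,bs}, the smallest possible $\overline T$ is $0.645$ for $f=0.405$, and lies between $0.33$ and $0.352$ for $f=1$. No interaction of the class considered can thus appreciably deepen the mean neutrino damping, and even the whole plasma leaves about a third of the energy.

The average in Eq (\ref{mean}) cannot be dropped from the sharp statement. Suppose the particles decouple suddenly at $x_d=k\eta_d\ll1$. To first order in $f$, the final amplitude differs from $A_W$ by
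$$
-\kappa\int_0^{x_d}dy\,j_1(y)\int_y^\infty dx\,\frac{15j_2(x-y)}{(x-y)^2}\,\frac{\cos x}{x}
=-\frac{\kappa x_d^2}{6}\Big[\ln\frac1{x_d}+O(1)\Big].
$$
This is negative. Individual modes can therefore be damped more than by free streaming, but the excess must be made up at other wavenumbers.

Both limits are statements of linear kinetic theory about an equilibrium. Eq (\ref{main}) does not include particle masses, the transport of photon polarization, or the stress of large-scale primordial fields. We have also not determined the exact optimum within the small interval left by $\varepsilon$ when $f>5/32$. Within this setting, unknown collision physics in the early plasma cannot lower the mean inflationary strain by as much as a factor of two.

\end{document}
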